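\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\Fq{\mathbb{F}_q}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\cJ{\mathcal{J}}
\def\cA{\mathcal{A}}
\def\tQ{\widetilde{Q}}
\def\tB{\widetilde{B}}
\def\eps{\varepsilon}
\def\fr{\mathfrak{r}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}

\title{Pencils of quadrics over finite fields of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the equivalence problem for pencils of quadrics in $\PG(n-1,q)$, $q$ even, for every $n$ and with no regularity assumption. More generally, over any perfect field $k$ of characteristic two, we give a normal form and a finite set of complete invariants for pairs of quadratic forms. The invariants are the Kronecker type of the polar forms, a sequence of spaces of polynomials, and norm groups and Witt classes at finitely many places of $k(t)$. This is the counterpart in characteristic two of the theorem of Weierstrass and Kronecker. We also determine the number of isometry classes of pairs over $\Fq$.
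\end{abstract}

\noindent\textbf{Keywords:} Pencils of Quadrics, Linear Systems, Quadratic Forms, Characteristic Two, Finite Fields, Galois Geometry.

\section{Introduction}

A \emph{linear system} of quadrics in $\PG(n-1,k)$ is a subspace of the projective space of quadratic forms in $n$ variables over $k$, and a \emph{pencil} is a linear system of dimension one. Classifying pencils amounts to classifying pairs of quadratic forms under a simultaneous change of variables, and then allowing a change of basis of the pencil. Over $\mathbb{C}$ this was done by Weierstrass and Kronecker, and put in geometric form by C.~Segre \cite{segre}. Dickson \cite{dickson} treated pencils of conics over finite fields of odd order. The theory in all dimensions, over any field of characteristic different from two, can be found in \cite{water1}.

\bigskip

Much less is known in characteristic two. The study of pencils of conics over $\Fq$, $q$ even, was begun by Campbell \cite{campbell} in 1927 and completed by Alnajjarine, Lavrauw and Popiel \cite{solids}, who found $15$ classes. For webs, squabs and nets of conics we refer to \cite{lines,webs,double}, and for pencils in $\PG(3,q)$ to \cite{bruen}. In arbitrary dimension, the pair of alternating polar forms is classified by a theorem of Scharlau \cite{scharlau}; see also \cite{leep,water2}. Normal forms for the quadratic forms themselves are known when the base locus is smooth, by work of Bhosle \cite{bhosle} and of Dolgachev and Duncan \cite{dd}. To our knowledge, no classification covering all pairs has been given.

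\bigskip

There are two obstacles. First, the polar forms miss continuous parameters. For example, the pairs $(xy+cy^2,\,x^2)$, $c\in k$, have the same polar forms, but no two of them are isometric. Second, when $n$ is odd the determinant of the polar pencil vanishes identically. The singular blocks of Kronecker are therefore always present, and they interact with the regular blocks.

\bigskip

We regard a pair $(Q_0,Q_1)$ as the single form $tQ_0+Q_1$ over $k(t)$, and study the lattice which it defines at each place. The local tools come from O'Meara's theory of dyadic lattices \cite[\S93]{omeara}, which Sah \cite{sah} carried over to characteristic two. They are norm groups, partial sums of a Jordan splitting, and cancellation of hyperbolic planes. We prove the versions that we need. The group $\cA$ of Section \ref{equiv} is modelled on the groups that measure a change of form parameter in \cite{bak}. The main new step is the passage from local to global in the presence of singular blocks. We show that, after stabilisation, a singular block can be exchanged for a regular one, and that the ambiguity in this exchange is governed by the residue theorem.

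\bigskip

Our main result is Theorem \ref{main}, which gives complete invariants for all pairs over every perfect field of characteristic two. Together with the classical theory, it settles the equivalence problem for pencils of quadrics over every finite field and in every dimension.

\bigskip

The paper is organised as follows. The invariants are defined in Section \ref{pre}, and the normal form is obtained in Section \ref{normal}. In Section \ref{equiv} we prove that the invariants are complete. In Section \ref{count} we work out the general pencil in an odd number of variables, and count the classes of pairs over $\Fq$.

\section{Preliminaries}\label{pre}

Throughout, $k$ is a perfect field of characteristic two, $F=k(t)$, and $k[t]_m$ is the space of polynomials of degree at most $m$. We write $R^{(2)}$ for the subring of squares of a ring $R$, and $\wp(c)=c^2+c$.

\subsection{Pairs of quadratic forms}

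A \emph{pair} is a finite-dimensional $k$-space $V$ with a quadratic map $Q=(Q_0,Q_1):V\to k^2$. Its \emph{polar} is the alternating map $B=(B_0,B_1)$ given by $B(v,w)=Q(v+w)+Q(v)+Q(w)$. Isometry and orthogonal sum of pairs are denoted by $\cong$ and $\perp$. Put
\[
\tQ=tQ_0+Q_1,\qquad \tB=tB_0+B_1 .
\]
The pair is \emph{regular} if $\tB$ is non-degenerate over $F$. The \emph{Kronecker type} of $V$ is the list of minimal indices and of finite and infinite elementary divisors of the matrix pencil $\tB$.

\subsection{Places and Witt groups}

For a place $P$ of $F/k$, let $F_P$ be the completion, $O=O_P$ its valuation ring, $\nu$ its valuation and $\pi$ a uniformiser. The residue field is perfect, so $[F_P:F_P^{(2)}]=2$. In order to treat all places alike we put
\[
\eps=1\ \text{ if $P$ is finite},\qquad \eps=t\ \text{ if } P=\infty,\qquad s_i=\eps\pi^i .
\]
The residue $\Res_P$ of a differential includes the trace down to $k$.

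For a field $E$ of characteristic two, $W(E)$ denotes the Witt group of quadratic forms with non-degenerate polar form; see \cite{ekm}. It is generated by the classes $[a,b]$ of the forms $ax^2+xy+by^2$, and
\begin{equation}\label{witt}
[a,b]=[b,a],\quad [a+a',b]=[a,b]+[a',b],\quad [c^2a,b]=[a,c^2b],\quad [c+c^2b,b]=0 .
\end{equation}
The Arf invariant is the homomorphism $W(E)\to E/\wp(E)$ given by $[a,b]\mapsto ab$, and $[a,b]=0$ if and only if $ab\in\wp(E)$. In particular, $[a,b]=0$ in $W(F_P)$ whenever $\nu(ab)>0$. The next lemma is well known, and the argument is Harder's.

\begin{Lemma}\label{hasse}
A class in $W(F)$ which vanishes in every $W(F_P)$ is zero.
\end{Lemma}
\begin{proof}
Take an anisotropic representative. It has a unimodular lattice at every place, so it extends to a non-degenerate quadratic form on a vector bundle $\bigoplus\mathcal{O}(d_j)$ over the projective line. The form vanishes on any summand with $d_j>0$, and the bundle is self-dual, so all $d_j$ are zero. Hence the form is defined over $k$. It then stays anisotropic over $k((t))$, so it has dimension zero.
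\end{proof}

\subsection{The invariants}

Let $V$ be a pair. Put $R_m=\{v\in V\otimes k[t]_m:\tB(v,\cdot)=0\}$. At a place $P$, put
\[
L=V\otimes O_P,\qquad L^i=\{v\in L:\tB(v,L)\subseteq s_iO\}\quad(i\ge0).
\]
The lattice $L$ has a \emph{Jordan basis}. This consists of a basis of the radical of $\tB$, together with mutually orthogonal \emph{planes} $(e,f)$ such that $\tB(e,f)=s_j$ for some $j\geq0$. We call $j$ the \emph{scale} of the plane. The class of the plane in $W(F_P)$ is $[\tQ(e),\tQ(f)/s_j^2]$. The positive scales are the exponents of $P$ in the elementary divisors, which occur in equal pairs. Let $d_P$ be the largest positive scale, or $0$ if there is none.

\begin{Definition}\label{inv}
The \emph{norm spaces} and the \emph{norm groups} of $V$ are
\[
G_m=\tQ(R_m)\subseteq k[t]_{2m+1},\qquad N_{P,i}=\tQ(L^i)+s_iO_P\qquad(m,i\ge0).
\]
Let $I_{P,i}$ be the subgroup of $W(F_P)$ generated by the classes $[a,b/s_i^2]$ with $a\in N_{P,i+1}$ and $b\in N_{P,i}$. The \emph{Witt invariant}
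\[
w_{P,i}\in W(F_P)/I_{P,i}
\]
is the sum of the classes of the planes of scale at most $i$ in a Jordan basis.
\end{Definition}

We drop the index $P$ when the place is fixed. Since $\tQ$ is additive on $R_m$, and additive modulo $s_iO$ on $L^i$, each $G_m$ is a $k$-space and each $N_i$ is an $O^{(2)}$-module. The norm groups of an orthogonal sum are the sums of those of its terms. Moreover,
\begin{equation}\label{chain}
N_0=s_0O,\qquad \pi^2N_i\subseteq N_{i+1}\subseteq N_i .
\end{equation}

\begin{Lemma}\label{welldef}
The invariant $w_{P,i}$ does not depend on the Jordan basis.
\end{Lemma}
\begin{proof}
Let $(e_r,f_r)$ be the planes of scale $j_r\le i$ in one Jordan basis. Let $\Lambda$ be the span of the planes of scale at most $i$ in another. Then $L=\Lambda\perp\Lambda'$ with $\Lambda'\subseteq L^{i+1}$.

Project the $e_r$ and $f_r$ to $\Lambda$. This changes them by elements of $L^{i+1}$, so it changes their Gram matrix by multiples of $s_{i+1}$. Now restore the original Gram matrix by the Gram--Schmidt process. Each correction is a multiple of $\pi^{i+1-j_r}$ times a vector of $L^{j_r}$, and hence lies in $L^{i+1}$. We obtain planes $(e_r^*,f_r^*)$ of scale $j_r$ in $\Lambda$, congruent to $(e_r,f_r)$ modulo $L^{i+1}$. By counting, they span $F_P\otimes\Lambda$.

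The values of $\tQ$ on $e_r^*,f_r^*$ are congruent modulo $N_{i+1}$ to its values on $e_r,f_r$. All these values lie in $N_{j_r}$, and $N_{j_r}/s_{j_r}^2\subseteq N_i/s_i^2$ by \eqref{chain}. So, by \eqref{witt}, the classes of the two planes agree modulo $I_i$.
\end{proof}

Let $\fr_P$ be the set of values of $\tQ$ on the radical of $L$.

\begin{Lemma}\label{stable}
\textnormal{(i)} $\fr_P$ is the $O^{(2)}$-span of the sets $\eps^{-2m}G_m$, $m\ge0$.

\textnormal{(ii)} For $i\ge2d_P$ we have $N_i=\fr_P+s_iO$, and $I_i$ is generated by the classes $[a,b/s_i^2]$ with $a\in\fr_P$ and $b\in N_i$. In this range $I_i\subseteq I_{i+1}$, and $w_{i+1}$ is the image of $w_i$.

\textnormal{(iii)} If $d_P=0$ and $\fr_P\not\subseteq s_1O$, then $w_i=0$ for all $i$.
\end{Lemma}
\begin{proof}
(i) The radical of $L$ contains each $\eps^{-m}R_m$. By the Kronecker normal form it is spanned by these sets, and $\tQ$ is additive on it.

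(ii) The lattice $L^i$ is spanned by the radical and by $\pi^{i-j}$ times each plane of scale $j$. Since $2(i-j)\ge i$, the formula for $N_i$ follows. The description of $I_i$ follows from \eqref{witt}, because $[a,b/s_i^2]=0$ for $a\in s_{i+1}O$ and $b\in s_iO$. The inclusion follows from \eqref{chain}.

(iii) The residue field is perfect, so $N_1=N_0$. Hence $I_0$ contains the class of every plane of scale $0$. Now apply (ii).
\end{proof}

Let $\Sigma$ consist of the places with $d_P>0$ and, if some $G_m$ is non-zero, of the places with $\fr_P\subseteq s_1O$. The latter are the common zeros of the elements of the spaces $G_m$, viewed as binary forms of degree $2m+1$. Thus $\Sigma$ is finite. Also $G_m=G_{m-1}+t^2G_{m-1}$ once $m$ exceeds all minimal indices.

\begin{Remark}
The invariants are computed from a Jordan basis. If $k$ is finite, the groups $I_{P,i}$ are finite, and the Arf and Clifford invariants give an embedding \cite{arf}
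\[
W(F_P)\to F_P/\wp(F_P)\oplus\mathbb{F}_2,\qquad [a,b]\mapsto\bigl(ab,\ \Tr_{k/\mathbb{F}_2}\Res_P(b\,da)\bigr).
\]
If $k$ is algebraically closed, the Arf invariant alone determines a class. These facts are not used below.
\end{Remark}

\section{Normal forms}\label{normal}

In this section we decompose every pair into blocks of two kinds, whose parameters lie in its norm spaces and norm groups. The result is Theorem \ref{nf}.

A \emph{Kronecker module} is a triple $\cM=(X,Y,\beta)$ with $\beta:X\times Y\to k^2$ bilinear. A \emph{morphism} $h:\cM\to\cM'=(X',Y',\beta')$ consists of linear maps $h:X\to X'$ and $h':Y'\to Y$ such that $\beta'(hx,y)=\beta(x,h'y)$. Exchanging $X$ and $Y$ gives the transpose $\cM^T$, and exchanging $h$ and $h'$ gives $h^T:\cM'^T\to\cM^T$. A pair $V$ defines the module $(V,V,B)$, which is its own transpose.

An \emph{additive form} is a quadratic map to $k^2$ with zero polar. Given additive forms $a$ on $X$ and $b$ on $Y$, let $H(\cM;a,b)$ be the pair on $X\oplus Y$ with
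\[
Q(x+y)=a(x)+\beta(x,y)+b(y).
\]
Up to transposition, the indecomposable Kronecker modules are the modules $\cK_m$ and $\cJ_{P,i}$ below.

\bigskip

\noindent\emph{Singular blocks.} For $m\ge0$, the module $\cK_m$ has $X=(k[t]_m)^*$, $Y=k[t]_{m-1}$ and $\beta(x,y)=(x(y),x(ty))$. Write $x_j=x(t^j)$ and $y=\sum y_jt^j$. The additive forms on $X$ and on $Y$ are
\[
x\mapsto\sum_j x_j^2\,(a_{2j+1},a_{2j}),\qquad y\mapsto(\lambda(y^2),\lambda(ty^2)),
\]
where $a=\sum a_jt^j\in k[t]_{2m+1}$ and $\lambda\in(k[t]_{2m-1})^*$. We denote the resulting pair by $K(m;a,\lambda)$. With $\lambda_j=\lambda(t^j)$, it is
\[
Q_0=\sum_{j<m}(x_jy_j+\lambda_{2j}y_j^2)+\sum_{j\le m}a_{2j+1}x_j^2,\qquad
Q_1=\sum_{j<m}(x_{j+1}y_j+\lambda_{2j+1}y_j^2)+\sum_{j\le m}a_{2j}x_j^2 .
\]
If $\xi_0,\dots,\xi_m$ is the basis of $X$ dual to $1,\dots,t^m$, then
\begin{equation}\label{xi}
\xi=\textstyle\sum_j\xi_jt^j\in R_m\qquad\text{and}\qquad\tQ(\xi)=a .
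\end{equation}

\noindent\emph{Regular blocks.} For $c\in F_P$ put
\[
\res_P(c)=\bigl(\Res_P(\eps^{-2}c\,dt),\ \Res_P(\eps^{-2}tc\,dt)\bigr)\in k^2 .
\]
This map vanishes on $\eps^{-1}O$. For $i\ge1$, the module $\cJ_{P,i}$ has $X=Y=O/\pi^iO$ and $\beta(x,y)=\res_P(xy/s_i)$. For $a,b\in s_0O$ we denote by $J(P,i;a,b)$ the pair on $X\oplus Y$ with
\[
Q(x+y)=\res_P\bigl((ax^2+s_ixy+by^2)/s_i^2\bigr).
\]

\begin{Lemma}\label{radmor}
For $v\in R_m$ there is a morphism $\varphi:\cK_m\to V$ such that $Q\circ\varphi$ is the additive form with parameter $\tQ(v)$.
\end{Lemma}
\begin{proof}
Write $v=\sum v_jt^j$, with $v_j=0$ for $j<0$ and for $j>m$. Put $\varphi(x)=\sum x_jv_j$ and $\varphi'(w)=B_0(v,w)$. Since $tB_0(v,w)=B_1(v,w)$, the polynomial $\varphi'(w)$ has degree less than $m$, and $\varphi$ is a morphism.

From $B_1(v_j,\cdot)=B_0(v_{j-1},\cdot)$ we get $B_0(v_j,v_l)=B_0(v_{j+1},v_{l-1})=\dots=0$, and then also $B_1(v_j,v_l)=0$. Hence $Q(\varphi x)=\sum x_j^2Q(v_j)$ and $\tQ(v)=\sum t^{2j}(tQ_0(v_j)+Q_1(v_j))$.
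\end{proof}

\begin{Lemma}\label{resmor}
Let $u\in V\otimes F_P$ satisfy $\tB(u,L)\subseteq O$, and put $r(u)=\Res_P(\eps^{-1}u\,dt)\in V$. Then
\[
Q(r(u))=\res_P(\tQ(u)).
\]
For $v\in L^i$, the map $\varphi_v(x)=r(xv/s_i)$ is the first component of a morphism $\cJ_{P,i}\to V$.
\end{Lemma}
\begin{proof}
Exchanging $Q_0$ with $Q_1$ and $t$ with $t^{-1}$, and replacing $u$ by $tu$, reduces the case $P=\infty$ to the case $P=(t)$. So assume that $P$ is finite.

Neither side of the identity changes when an element of $L$ is added to $u$. We may thus assume that $u\in V\otimes F$ has no pole other than $P$, and that $u=u_0t^{-1}+u_1t^{-2}+\cdots$ at infinity. By the residue theorem, $r(u)=u_0$. For $w\in V$ the function $\tB(u,w)$ has no poles, so its coefficient $B_0(u_1,w)+B_1(u_0,w)$ of $t^{-1}$ is zero. Taking $w=u_0$ gives $B_0(u_0,u_1)=0$. Therefore
\[
\tQ(u)=Q_0(u_0)t^{-1}+Q_1(u_0)t^{-2}+\cdots,
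\]
and the residue theorem gives the identity.

For the last statement, take $\varphi_v'(w)=B_0(v,w)$ modulo $\pi^i$, and use $B_1(v,w)\equiv tB_0(v,w)\pmod{\pi^i}$.
\end{proof}

\begin{Theorem}\label{nf}
Every pair $V$ is an orthogonal sum of blocks $K(m;a,\lambda)$ with $a\in G_m$ and blocks $J(P,i;a,b)$ with $a,b\in N_{P,i}$. If $V$ is regular and a Jordan basis is chosen at each place, then $V$ is the sum of the blocks $J(P,i;\tQ(e),\tQ(f))$ over all planes $(e,f)$ of scale $i\ge1$.
\end{Theorem}
\begin{proof}
Scharlau's theorem \cite{scharlau} states that, over any field, a pair of alternating forms is an orthogonal sum of polars of pairs $H(\cM;0,0)$ with $\cM$ indecomposable. The multiplicities are determined by the Kronecker type. In each summand, $Q$ is additive on $X$ and on $Y$. So $V$ is the sum of a regular pair and of blocks $K(m;a,\lambda)$, and $a\in G_m$ by \eqref{xi}. It remains to prove the second statement.

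By Lemma \ref{resmor}, the maps $\varphi_e,\varphi_f$ for the planes at $P$ define a map preserving $Q$ from the sum of the corresponding blocks to $V$. The images for different places are orthogonal, since there are no non-zero morphisms $\cJ_{P,i}\to\cJ_{P',j}$ for $P\ne P'$. So we have a map preserving $Q$ from the sum of all the blocks to $V$. It is injective, because the polar of that sum has zero radical. The sum has dimension $\sum_P\deg P\cdot\nu_P(\det(\tB/\eps))=\dim V$, so the map is an isometry.
\end{proof}

\section{Equivalence of pencils}\label{equiv}

In this section we prove that the invariants of Section \ref{pre} are complete. In particular, they decide when two normal forms are isometric.

\begin{Theorem}\label{main}
Two pairs of quadratic forms over a perfect field of characteristic two are isometric if and only if they have
\begin{itemize}
\item[\textnormal{(a)}] the same Kronecker type,
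\item[\textnormal{(b)}] the same norm spaces $G_m$,
\item[\textnormal{(c)}] the same norm groups $N_{P,i}$ for $P\in\Sigma$ and $0\le i\le2d_P$, and
\item[\textnormal{(d)}] the same Witt invariants $w_{P,i}$ for $P\in\Sigma$ and $0\le i\le2d_P$.
\end{itemize}
\end{Theorem}

By Lemma \ref{stable}, conditions (a) and (b) imply that $\Sigma$ and the $d_P$ are the same for the two pairs. Conditions (a)--(c) imply that all the $N_{P,i}$, and hence all the $I_{P,i}$, are the same. So the statement is meaningful. It has the following immediate consequences.

\begin{Corollary}
\textnormal{(i)} Let $q$ be even. The pencils $\langle Q_0,Q_1\rangle$ and $\mathcal{P}$ of quadrics in $\PG(n-1,q)$ are projectively equivalent if and only if some basis of $\mathcal{P}$ has the same invariants \textnormal{(a)--(d)} as $(Q_0,Q_1)$.

\textnormal{(ii)} Two pairs are isometric if and only if they have the same minimal indices, the same norm spaces, and isometric lattices $(L,\tQ)$ at every place.
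\end{Corollary}

The rest of the section contains the proof of Theorem \ref{main}.

\subsection{Cancellation}

We call the blocks $H(\cM;0,0)$, with $\cM$ indecomposable, \emph{hyperbolic}. The following argument is adapted from \cite[93:14]{omeara}.

\begin{Lemma}\label{cancel}
If $H$ is a hyperbolic block and $V\perp H\cong V'\perp H$, then $V\cong V'$.
\end{Lemma}
\begin{proof}
Let $H=H(\cM;0,0)$ and $U=V\perp H$. Call a morphism $e$ from $\cM$ or $\cM^T$ to $U$ \emph{isotropic} if $Q\circ e=0$. In that case $e'e=0$. Indeed, for $e:\cM\to U$ we have $\beta(x_1,e'ex_2)=B(ex_1,ex_2)=0$, and $\beta$ has no right radical unless $X=0$; the case of $\cM^T$ is the same. Hence $Q$ induces a pair on $U_e=\ker e'/\operatorname{im}e$.

Suppose that $e:\cM\to U$ and $f:\cM^T\to U$ are isotropic and that $f^Te$ is an automorphism of $\cM$. Then $U=eX\oplus fY\oplus U_0$, where $U_0=\ker e'\cap\ker f'$. Moreover $\ker e'=eX\oplus U_0$ and $\ker f'=fY\oplus U_0$. Hence
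\begin{equation}\label{link}
U_e\cong U_0\cong U_f .
\end{equation}

The two decompositions of $U$ give isotropic morphisms $e_1,f_1,e_2,f_2$ with $f_j^Te_j=1$, such that $U_{e_1}\cong U_{f_1}\cong V$ and $U_{e_2}\cong U_{f_2}\cong V'$. If one of $f_2^Te_1$, $f_1^Te_2$, $e_1^Te_2$ is an isomorphism, then \eqref{link} gives $V\cong V'$. In the last case we first use that isomorphism to identify $\cM$ with $\cM^T$.

Suppose that none of them is an isomorphism, and put $g=f_1+f_2$. The endomorphism ring of $\cM$ is local, so $g^Te_1$ and $g^Te_2$ are invertible. Define
\[
\sigma=(g^Te_1)^{-1}f_2^Tf_1:\cM^T\to\cM,\qquad f=g+e_1\sigma .
\]
Then $Q(fy)=\beta(f_2'f_1y,y)+\beta(g'e_1\sigma y,y)=0$, so $f$ is isotropic. The endomorphism $f^Te_1=g^Te_1$ is invertible. So is $f^Te_2=g^Te_2+\sigma^Te_1^Te_2$, because its second term factors through a non-isomorphism of indecomposable modules. By \eqref{link}, $V\cong U_f\cong V'$.
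\end{proof}

\subsection{Stable equivalence}

From now on we fix the norm spaces $G_m$ and the norm groups $N_{P,i}$ of some pair. The symbols $I_{P,i}$ refer to these fixed groups. A block is \emph{admissible} if it is $K(m;a,\lambda)$ with $a\in G_m$, or $J(P,i;a,b)$ with $a,b\in N_{P,i}$. An admissible block is \emph{null} if one of its two parameters is zero.

\begin{Lemma}\label{absorb}
Let $V$ be any pair with the given norm spaces and norm groups. If $Z$ is a null block and $Z_0$ is the hyperbolic block on the same module, then $V\perp Z\cong V\perp Z_0$.
\end{Lemma}
\begin{proof}
Transposing if necessary, write $Z=H(\cM;a,0)$. We claim that
\[
a(x)=Q(\varphi x)+\beta(x,\sigma x)
\]
for some morphism $\varphi:\cM\to V$ and some linear map $\sigma:X\to Y$. For $\cM=\cK_m$ this is Lemma \ref{radmor}. For $\cM=\cK_m^T$, with parameter $\lambda$, take $\varphi=0$ and let $\sigma x$ be the functional $p\mapsto\lambda(xp)$. For $\cM=\cJ_{P,i}$, the parameter is $\tQ(v)+cs_i$ with $v\in L^i$ and $c\in O$. Here we take $\varphi=\varphi_v$ and $\sigma x=cx$, and use Lemma \ref{resmor}.

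The invertible substitution $(v,x,y)\mapsto(v+\varphi x,\ x,\ y+\varphi'v+\sigma x)$ now transforms $Q(v)+a(x)+\beta(x,y)$ into $Q(v)+\beta(x,y)$.
\end{proof}

Two sums of admissible blocks are \emph{stably equivalent} if they become isometric after null blocks are added to each. The classes $\{U\}$ form a commutative monoid $\cA$ under $\perp$.

Let $h:\cM\to\cM'$ be a morphism. The substitution $x_2\mapsto x_2+hx_1$, $y_1\mapsto y_1+h'y_2$ gives
\begin{equation}\label{move}
H(\cM;a_1,b_1)\perp H(\cM';a_2,b_2)\cong H(\cM;a_1+a_2h,b_1)\perp H(\cM';a_2,b_2+b_1h').
\end{equation}
Taking $h=1$, we see that the class of an admissible block is additive in each parameter, and that the sum of two copies of an admissible block is isometric to a sum of null blocks. So $\cA$ is an abelian group in which $2\{U\}=0$. Taking $a_1=b_2=0$, we obtain
\begin{equation}\label{transfer}
\{H(\cM;ah,b)\}=\{H(\cM';a,bh')\}
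\end{equation}
whenever both blocks are admissible.

\begin{Lemma}\label{descend}
If $U$ is a sum of admissible blocks, its norm groups are contained in the $N_{P,i}$. The image of $w_{P,i}(U)$ in $W(F_P)/I_{P,i}$ is an additive function of $\{U\}$.
\end{Lemma}
\begin{proof}
For a hyperbolic block, bases of $X\otimes O$ and $Y\otimes O$ which diagonalise $\tB$ form a Jordan basis consisting of zeros of $\tQ$. So its norm groups are $s_iO$ and its Witt invariants vanish. By Lemmas \ref{absorb} and \ref{welldef}, a null block therefore has norm groups contained in the $N_{P,i}$, and Witt invariants which vanish modulo the $I_{P,i}$. The first statement follows because $U\perp U$ is a sum of null blocks. The second follows because Jordan bases of two pairs combine to a Jordan basis of their sum.
\end{proof}

\subsection{The local relations}

Let $W_{P,i}$ be the subgroup of $W(F_P)$ generated by the classes $[a,b/s_i^2]$ with $a,b\in N_{P,i}$. By \eqref{chain}, we have $I_{P,i}\subseteq W_{P,i}\cap W_{P,i+1}$.

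\begin{Lemma}\label{theta}
There are homomorphisms $\theta_{P,i}:W_{P,i}\to\cA$ with $\theta_{P,0}=0$ and
\[
\theta_{P,i}[a,b/s_i^2]=\{J(P,i;a,b)\}\qquad(i\ge1,\ a,b\in N_{P,i}).
\]
The maps $\theta_{P,i}$ and $\theta_{P,i+1}$ agree on $I_{P,i}$.
\end{Lemma}
\begin{proof}
Fix $i\ge1$ and put $M=N_i/s_i$, so that $O\subseteq M\subseteq\pi^{-i}O$. Let $\Gamma$ be the abelian group generated by symmetric biadditive symbols $\langle a,b\rangle$, $a,b\in M$, subject to
\[
\langle c^2a,b\rangle=\langle a,c^2b\rangle,\qquad\langle c+c^2b,b\rangle=0\qquad(c\in O).
\]
The classes $\{J(P,i;s_ia,s_ib)\}$ satisfy these relations. The first is \eqref{transfer} for multiplication by $c$, and the second comes from the substitution $y\mapsto y+cx$. The class $[s_ia,b/s_i]$ is obtained from $[a,b]$ by scaling the form by $s_i$. So the existence of $\theta_i$ will follow once we show that the map $\Gamma\to W(F_P)$, $\langle a,b\rangle\mapsto[a,b]$, is injective.

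If $c\in O$, $b\in M$ and $\nu(cb)>0$, then Hensel's lemma gives $d\in O$ with $c=d+d^2b$. Hence
\begin{equation}\label{small}
\langle c,b\rangle=0\qquad(c\in O,\ \nu(cb)>0).
\end{equation}

Choose $u_1,u_2\in M$ of least even and of least odd valuation, respectively. Then $\nu(u_1)\le0$, $\nu(u_2)\le1$, and $M=O^{(2)}u_1\oplus O^{(2)}u_2$. So $\Gamma$ is generated by the subgroup $\Gamma_0=\{\langle u_1,\mu^2u_2\rangle:\mu\in O\}$ and the symbols $\langle c^2u_j,u_j\rangle=\langle c,u_j\rangle$ with $c\in O$.

Given such a symbol, write $c=d_1^2u_1+d_2^2u_2$ with $d_1,d_2\in O$. Then $\langle c,u_j\rangle\equiv\langle d_j,u_j\rangle$ modulo $\Gamma_0$, and $2\nu(d_ju_j)\ge\nu(cu_j)$. If $\nu(cu_j)<0$, this step increases the valuation. After finitely many steps, any element of $\Gamma$ takes the form
\[
\gamma=\langle u_1,\mu^2u_2\rangle+\langle c_1,u_1\rangle+\langle c_2,u_2\rangle,\qquad \mu,\ c_j,\ c_ju_j\in O .
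\]

Suppose that $\gamma$ maps to zero. Then $\mu^2u_1u_2+c_1u_1+c_2u_2\in\wp(F_P)$. No element of $\wp(F_P)$ has odd negative valuation, so $\nu(\mu^2u_1u_2)>0$. As $\nu(u_1)\le0$, we have $\mu^2u_2\in O$, and the first term of $\gamma$ vanishes by \eqref{small}.

The other two terms map to the classes of the forms $u_j(x^2+xy+c_ju_jy^2)$. If $c_ju_j\notin\wp(O)$, the $j$-th form is anisotropic modulo $\pi$ after division by $u_j$, so its values have valuation of the same parity as $\nu(u_j)$. These parities differ, so the sum of the two classes vanishes only if $c_ju_j=\wp(z_j)$ with $z_j\in O$ for both $j$. If $\nu(u_j)\le0$, then $c_j=d+d^2u_j$ with $d=z_j/u_j\in O$, and so $\langle c_j,u_j\rangle=0$. If $\nu(u_j)=1$, then \eqref{small} applies. Thus $\gamma=0$.

Finally, let $a\in N_{i+1}$ and $b\in N_i$. For $i\geq1$, apply \eqref{transfer} to the morphism $\cJ_{P,i}\to\cJ_{P,i+1}$ with $hx=\pi x$ and $h'y=y$. This gives $\{J(P,i;a,b)\}=\{J(P,i+1;a,\pi^2b)\}$. For $i=0$ the block on the right equals the null block $J(P,1;a,0)$. Since $[a,b/s_i^2]=[a,\pi^2b/s_{i+1}^2]$, the last statement follows.
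\end{proof}

\subsection{From local to global}

For $c\in F_P$, let $\lambda_{P,c}$ be the linear functional $p\mapsto\Res_P(pc\,dt)$ on polynomials. The next lemma exchanges singular blocks for regular ones.

\begin{Lemma}\label{exchange}
Let $a\in G_m$ and $c\in F_P$. For all large $i$, the block $J(P,i;\eps^{-2m}a,\eps^{2m}s_i^2c)$ is admissible, and
\[
\{K(m;a,\lambda_{P,c})\}=\{J(P,i;\eps^{-2m}a,\eps^{2m}s_i^2c)\}=\theta_{P,i}[a,c].
\]
\end{Lemma}
\begin{proof}
We have $\eps^{-2m}a\in\fr_P\subseteq N_i$, and $b=\eps^{2m}s_i^2c$ lies in $s_iO$ for large $i$. This proves admissibility, and the second equality holds by the definition of $\theta_{P,i}$.

Define a morphism $h:\cJ_{P,i}\to\cK_m$ by
\[
(hx)(p)=\Res_P\bigl(\eps^{-m-1}s_i^{-1}xp\,dt\bigr),\qquad h'y=\eps^{1-m}y .
\]
The additive form with parameter $b$, composed with $h'$, is the additive form with parameter $\lambda_{P,c}$. In the pair $K(m;a,0)$, the map $h$ equals $\varphi_v$ for $v=\eps^{-m}\xi$. So, by Lemma \ref{resmor} and \eqref{xi}, the additive form with parameter $a$, composed with $h$, is the additive form with parameter $\eps^{-2m}a$. Now apply \eqref{transfer}.
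\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemma \ref{welldef}. Suppose that $V$ and $V'$ satisfy them, and put $G=\bigcup_mG_m$. By Lemma \ref{stable}, all their norm groups agree. Their Witt invariants agree for all $i$ at every $P\in\Sigma$, and at every place if $G\ne0$. We use their common norm spaces and norm groups to define $\cA$. By Theorem \ref{nf}, both pairs are sums of admissible blocks.

\medskip

(i) \emph{Reduction to a regular pair.} Every functional on $k[t]_{2m-1}$ is of the form $\lambda_{P,c}$ with $P=(t)$. So, by Lemma \ref{exchange}, there is a sum $U$ of admissible regular blocks with
\[
\{U\}=\{V\}+\{V'\}.
\]
If $G=0$ the singular blocks are null, and we choose $U$ with blocks only at places in $\Sigma$. Let $S$ be the set of all places if $G\ne0$, and let $S=\Sigma$ if $G=0$. Let $\omega\in W(F)$ be the class of the form $\tQ$ of $U$.

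\medskip

(ii) \emph{The contribution of one place.} Choose a Jordan basis of $U$ at each place. Let $\omega_{P,j}\in W_{P,j}$ be the sum of the classes of its planes of scale $j$. By Theorem \ref{nf},
\[
\{U\}=\sum_{P\in S}\sum_j\theta_{P,j}(\omega_{P,j}).
\]
For $P\in S$, Lemma \ref{descend} shows that $\omega_{P,0}+\dots+\omega_{P,i}\in I_{P,i}$ for every $i$. Since $\theta_{P,i}=\theta_{P,i+1}$ on $I_{P,i}$, induction on $i$ gives
\[
\sum_{j\le i}\theta_{P,j}(\omega_{P,j})=\theta_{P,i}(\omega_{P,0}+\dots+\omega_{P,i}).
\]
Therefore, for any sufficiently large integers $i(P)$,
\begin{equation}\label{sum}
\omega\in I_{P,i(P)}\ \text{ over $F_P$ for all }P\in S,\qquad\text{and}\qquad\{U\}=\sum_{P\in S}\theta_{P,i(P)}(\omega).
\end{equation}

\medskip

(iii) \emph{The class $\{U\}$ is zero.} If $G=0$, then $I_{P,i}=0$ for large $i$ by Lemma \ref{stable}, and $\{U\}=0$ by \eqref{sum}.

Let $G\ne0$. We claim that $\omega$ is a sum of classes $[a,c]$ with $a\in G$ and $c\in F$. If $G$ spans $F$ over $F^{(2)}$, then by \eqref{witt} every element of $W(F)$ is such a sum. Otherwise $G\subseteq F^{(2)}a$ for a non-zero $a\in G$, because $[F:F^{(2)}]=2$. Let $\Delta\in F$ represent the Arf invariant of $\omega$. By \eqref{sum} and Lemma \ref{stable}, the class $\omega+[a,\Delta/a]$ has the form $[a,c_P]$ over each $F_P$. Its Arf invariant is zero, so it vanishes over each $F_P$. Hence $\omega=[a,\Delta/a]$ by Lemma \ref{hasse}, which proves the claim.

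Write $\omega=\sum_r[a_r,c_r]$ with $a_r\in G_{m_r}$ and $c_r\in F$. By \eqref{sum}, Lemma \ref{exchange} and additivity in the second parameter,
\[
\{U\}=\sum_r\sum_P\{K(m_r;a_r,\lambda_{P,c_r})\}=\sum_r\Bigl\{K\Bigl(m_r;a_r,\sum_P\lambda_{P,c_r}\Bigr)\Bigr\}.
\]
By the residue theorem, $\sum_P\lambda_{P,c_r}=0$. So these blocks are null, and $\{U\}=0$.

\medskip

(iv) \emph{Cancellation.} We now have $\{V\}=\{V'\}$. By Lemma \ref{absorb}, $V\perp H\cong V'\perp H'$, where $H$ and $H'$ are sums of hyperbolic blocks. By (a), $H$ and $H'$ have the same Kronecker type, so they consist of the same blocks. Repeated use of Lemma \ref{cancel} gives $V\cong V'$.
\end{proof}

\section{Numbers of classes}\label{count}

In this section $k=\Fq$, with $q$ even. A general pair in $2m+1$ variables is a single block $K(m;a,\lambda)$. The polynomial $a$, viewed as a binary form of degree $2m+1$, is its \emph{half-discriminant}. When $a$ has no repeated factor, the following result is contained in \cite{dd}.

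\begin{Corollary}\label{odd}
The pairs $K(m;0,\lambda)$ form one isometry class. If $a\ne0$ has $r$ distinct irreducible factors, the pairs $K(m;a,\lambda)$ form exactly $2^{r-1}$ classes. They are distinguished by the Arf invariants of the members of the pencil at the zeros of $a$.
\end{Corollary}
\begin{proof}
Here every $d_P$ is zero, and $a$ determines the norm spaces. If $a=0$, then $\Sigma$ is empty. Otherwise $\Sigma$ is the set of zeros of $a$. At such a place $I_{P,0}=0$, and $w_{P,0}$ is determined by the Arf invariant $\delta_P\in\mathbb{F}_2$ of the corresponding member of the pencil, taken modulo its radical. By Theorem \ref{main}, it remains to find the possible tuples $(\delta_P)$.

Let $\tau$ be a finite zero of $a$. Restrict $\tau Q_0+Q_1$ to $x_0=0$, and use the coordinates $\tau x_j+x_{j+1}$ and $y_j$. Its Arf invariant is then seen to be
\[
\sum_{j<l}(\tau\lambda_{2j}+\lambda_{2j+1})(\tau a_{2l+1}+a_{2l})\,\tau^{2(l-j-1)}=\lambda(f_\tau),\qquad f_\tau=\frac{da}{dt}+\frac{a}{t+\tau}.
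\]
At a zero $\tau=\infty$ it is $\lambda(f_\infty)$, with $f_\infty=da/dt$. So $\delta_P=\Tr_{k/\mathbb{F}_2}\lambda(\sum_\tau f_\tau)$, where the sum is over the conjugate zeros belonging to $P$.

Dividing by $a$ and comparing partial fractions, we see that the only linear relation among the $f_\tau$, up to a scalar, is $\sum_\tau m_\tau f_\tau=0$, where $m_\tau$ is the multiplicity of $\tau$. This relation is non-trivial because $\sum m_\tau$ is odd. So the $r$ linear functions $\delta_P$ of $\lambda$ satisfy exactly one non-trivial relation.
\end{proof}

For $m=1$, letting $\GL(2,q)$ act on the pencil gives the nine classes of pencils of conics in Table \ref{conics}. The other six of the $15$ classes of \cite{solids} are those in which the radicals of $B_0$ and $B_1$ meet non-trivially.

\begin{table}[h]
\centering\small
\begin{tabular}{l|cccccc}
Zeros of $a$ & $a=0$ & triple & double, simple & three rational & one rational, simple & none rational\\ \hline
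Classes & $1$ & $1$ & $2$ & $2$ & $2$ & $1$
\end{tabular}
\caption{\label{conics}Pencils of conics of type $K(1;a,\lambda)$ in $\PG(2,q)$, $q$ even.}
\end{table}

We end with the total number of classes. Its computation is independent of Theorem \ref{main}.

\begin{Theorem}\label{gf}
For $q$ even, the number $c_n$ of isometry classes of pairs of quadratic forms on $\Fq^n$ is given by
\[
\sum_{n\ge0}c_nz^n=\prod_{i\ \mathrm{odd}}\frac1{(1-z^i)^2(1-qz^i)}\ \prod_{i\ \mathrm{even}}\frac1{(1-z^i)(1-qz^i)^2(1-q^2z^i)},
\]
where $i$ runs over the positive integers. In particular, $c_1=q+2$, $c_2=2q^2+4q+4$ and $c_3=2q^3+6q^2+9q+8$.
\end{Theorem}
\begin{proof}
For a series $f=\sum n_{ij}z^iq^j$, put $\Exp(f)=\prod(1-z^iq^j)^{-n_{ij}}$, expanding rational functions of $q$ in powers of $q^{-1}$. Let $f^{[d]}$ be the result of replacing $(z,q)$ by $(z^d,q^d)$. Put $A=z+z^3+\cdots$ and $E=z^2+z^4+\cdots$.

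By Burnside's lemma, $c_n$ is the sum of $q^{2D(g)}/|C(g)|$ over the conjugacy classes of $\GL(n,q)$. Here $C(g)$ is the centraliser, and $D(g)$ is the dimension of the space of invariant quadratic forms. By duality, $D(g)$ is also the dimension of the space of invariant symmetric bilinear forms. The generating function is a product, with one factor for each irreducible polynomial $p\neq x$ taken together with its reciprocal $p^*$.

For partitions put $\langle\mu,\rho\rangle=\sum_{i,j}\min(\mu_i,\rho_j)$. A unipotent element of type $\mu$, with $m_i$ parts equal to $i$, has a centraliser of order $q^{\langle\mu,\mu\rangle}\prod_i\prod_{j\le m_i}(1-q^{-j})$. We also use Euler's identity $\sum_mu^m/\prod_{j\le m}(1-q^{-j})=\prod_{j\ge0}(1-uq^{-j})^{-1}$.

(i) Let $p=x+1$. The invariant bilinear forms on $k[x]/(x+1)^l$ are $(u,v)\mapsto\ell(u\bar v)$, where $\ell$ is linear and $\bar x=x^{-1}$. Such a form is symmetric if and only if $\ell$ vanishes on all $u+\bar u$, that is, on all positive powers of $x+x^{-1}$. This leaves dimension $\lfloor l/2\rfloor+1$. So $2D(g)-\langle\mu,\mu\rangle$ is the number of odd parts of $\mu$ plus twice the number of even parts. The factor is $\Exp\bigl((q^2A+q^3E)/(q-1)\bigr)$.

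(ii) Let $p=p^*$ have degree $2d$, and put $f=(A+E)/(q-1)$. Here $D(g)=d\langle\mu,\mu\rangle$, and the factor is $\Exp\bigl((q^2E/(q^2-1))^{[d]}\bigr)=\Exp(f^{[2d]}+E^{[d]})$.

(iii) Let $p\ne p^*$ have degree $d$, with partitions $\mu$ and $\rho$. Here $D(g)=d\langle\mu,\rho\rangle$. The sum is evaluated by Hua's formula \cite{hua} for the Kronecker quiver, which has one absolutely indecomposable representation of each dimension $(j,j+1)$ and $(j+1,j)$, and $q+1$ of each dimension $(j,j)$. The factor is $\Exp\bigl(((2A+(q+1)E)/(q-1))^{[d]}\bigr)=\Exp(2f^{[d]}+E^{[d]})$.

In (ii) and (iii), the set $\{p,p^*\}$ lies over a single closed point of degree $d$ under the double cover $x\mapsto x+x^{-1}$ from $\mathbb{A}^1\setminus\{0,1\}$ to $\mathbb{A}^1\setminus\{0\}$. The zeta functions of these two curves show that the product of all factors (ii) and (iii) is $\Exp((q-2)f+(q-1)E)$. Multiplying by (i) gives $\Exp((q+2)A+(q+1)^2E)$, which is the stated product.
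\end{proof}

\section{Conclusion}

Theorems \ref{nf} and \ref{main} give a normal form and complete invariants for pairs of quadratic forms in any number of variables over a perfect field of characteristic two. Over $\Fq$, they reduce the projective equivalence of two pencils of quadrics to the comparison of a finite list of invariants, up to the action of $\GL(2,q)$ on the pencil. We have not treated imperfect fields. Nor have we classified the pairs of symmetric bilinear forms, which generalise the webs of conics of \cite{webs}; by duality, Theorem \ref{gf} also gives the number of their classes.

\begin{thebibliography}{99}

\bibitem{webs} N.~Alnajjarine and M.~Lavrauw, ``Webs and squabs of conics over finite fields'', arXiv:2405.10710.

\bibitem{double} N.~Alnajjarine and M.~Lavrauw, ``Nets of conics containing a double line in $\PG(2,q)$, $q$ even'', arXiv:2509.03840.

\bibitem{solids} N.~Alnajjarine, M.~Lavrauw and T.~Popiel, ``Solids in the space of the Veronese surface in even characteristic'', {\it Finite Fields Appl.} \textbf{83} (2022), 102068.

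\bibitem{arf} C.~Arf, ``Untersuchungen \"uber quadratische Formen in K\"orpern der Charakteristik 2'', {\it J. Reine Angew. Math.} \textbf{183} (1941), 148--167.

\bibitem{bak} A.~Bak, {\it $K$-theory of forms}, Princeton University Press, 1981.

\bibitem{bhosle} U.~Bhosle, ``Pencils of quadrics and hyperelliptic curves in characteristic two'', {\it J. Reine Angew. Math.} \textbf{407} (1990), 75--98.

\bibitem{bruen} A.~A.~Bruen and J.~W.~P.~Hirschfeld, ``Intersections in projective space II: pencils of quadrics'', {\it European J. Combin.} \textbf{9} (1988), 255--270.

\bibitem{campbell} A.~Campbell, ``Pencils of conics in the Galois fields of order $2^n$'', {\it Amer. J. Math.} \textbf{49} (1927), 401--406.

\bibitem{dickson} L.~E.~Dickson, ``On families of quadratic forms in a general field'', {\it Quart. J. Pure Appl. Math.} (1908), 316--333.

\bibitem{dd} I.~Dolgachev and A.~Duncan, ``Regular pairs of quadratic forms on odd-dimensional spaces in characteristic 2'', {\it Algebra Number Theory} \textbf{12} (2018), 99--130.

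\bibitem{ekm} R.~Elman, N.~Karpenko and A.~Merkurjev, {\it The algebraic and geometric theory of quadratic forms}, American Mathematical Society, 2008.

\bibitem{hua} J.~Hua, ``Counting representations of quivers over finite fields'', {\it J. Algebra} \textbf{226} (2000), 1011--1033.

\bibitem{lines} M.~Lavrauw and T.~Popiel, ``The symmetric representation of lines in $\PG(\mathbb{F}^3\otimes\mathbb{F}^3)$'', {\it Discrete Math.} \textbf{343} (2020), 111775.

\bibitem{leep} D.~Leep and L.~Schueller, ``Classification of pairs of symmetric and alternating bilinear forms'', {\it Exposition. Math.} \textbf{17} (1999), 385--414.

\bibitem{omeara} O.~T.~O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

\bibitem{sah} C.-H.~Sah, ``Quadratic forms over fields of characteristic 2'', {\it Amer. J. Math.} \textbf{82} (1960), 812--830.

\bibitem{scharlau} R.~Scharlau, ``Paare alternierender Formen'', {\it Math. Z.} \textbf{147} (1976), 13--19.

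\bibitem{segre} C.~Segre, ``Studio sulle quadriche in uno spazio lineare ad un numero qualunque di dimensioni'', {\it Mem. R. Acc. Scienze Torino} \textbf{36} (1883), 3--86.

\bibitem{water1} W.~C.~Waterhouse, ``Pairs of quadratic forms'', {\it Invent. Math.} \textbf{37} (1976), 157--164.

\bibitem{water2} W.~C.~Waterhouse, ``Pairs of symmetric bilinear forms in characteristic 2'', {\it Pacific J. Math.} \textbf{69} (1977), 275--283.

\end{thebibliography}
\end{document}
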